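# Symplectic embeddings of arbitrary bivector fields: classification, optimal convergence, and non-existence of a covariant construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupriyanov embedded any bivector field on ℝᵈ, Poisson or not, in a formal symplectic structure on ℝ²ᵈ. We classify all germs of smooth symplectic embeddings of any bivector field on any manifold, and identify his series as the Taylor series of the simplest one. We find the optimal radius of convergence of his Bopp shift, and an optimal Lipschitz condition under which it is globally invertible. Finally, we show that his construction is independent of coordinates only for Poisson structures, and that in dimension at least three no coordinate-independent local construction exists.

## 1. Background and results

### 1.1 Definitions

Let Θ be a smooth bivector field on a manifold M. Put $(\Theta^\sharp p)^j=p_i\Theta^{ij}$ and
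$$3\Pi^{ijk}=\Theta^{il}\partial_l\Theta^{jk}+\Theta^{jl}\partial_l\Theta^{ki}+\Theta^{kl}\partial_l\Theta^{ij}.$$
Thus Θ is Poisson exactly when Π = 0.

On a symplectic manifold $(S,\Omega)$, define $\beta^\sharp$ by $\iota_{\beta^\sharp}\Omega=\beta$, and put $\{f,g\}=(df)^\sharp g$. For $\Omega=dp_i\wedge dy^i$ this gives $\{y^i,p_j\}=\delta^i_j$.

An **embedding** of Θ consists of a symplectic manifold S containing M as a Lagrangian submanifold, and a smooth retraction $s:S\to M$, such that
$$\{s^*f,s^*g\}|_M=\Theta(df,dg).$$
This is the smooth version of the formal notion in [K, KS]. Embeddings are regarded as germs along M. An **isomorphism** is a germ of a symplectomorphism that is the identity on M and commutes with the retractions. An embedding is a **realization** if s preserves brackets on a whole neighbourhood of M. We usually omit $s^*$.

The main theorem of [K] constructs recursively, on ℝᵈ, formal series
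$$x=y+\sum_{n\ge1}u_n(y,p),\qquad \{x^i,x^j\}=\omega^{ij}(x,p)=\Theta^{ij}(x)-\Pi^{ijk}(x)p_k+\cdots. \tag{1}$$
Here (y,p) are Darboux coordinates and $u_n$ is a homogeneous polynomial of degree n in p. The first series is the *generalized Bopp shift*. The deformation parameter α of [K] is restored by $p\mapsto\alpha p$.

The recursion is normalized by Young symmetries. The coefficient tensor of $u_n$ has no totally symmetric part. For n ≥ 1, the coefficient $\Theta^{ijk_1\dots k_n}$ of ω is the symmetrization in the k's of a tensor skew in $i,j,k_1$. Consequently
$$p_i(x^i-y^i)=0,\qquad \omega^{ij}(x,p)\,p_j=\Theta^{ij}(x)\,p_j. \tag{2}$$

### 1.2 The best previous results

**Poisson structures.** Realizations exist [W, Ka, CDW], and those with a Lagrangian section are unique as germs [CDW]. Crainic and Mărcuţ [CM] gave a global formula using a spray. Cabrera and Dherin [CD] expanded Karasev's realization on ℝᵈ in rooted trees. Dherin [D] proved that the associated generating function converges for $\|p\|\le 1/(64eC_0^2)$, assuming $|\partial^\beta\Theta^{ij}|\le C_0^{|\beta|+1}$ for all β.

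**Arbitrary bivectors.** Crainic and Mărcuţ observe that their form is symplectic for any bivector and induces that bivector along the zero section. So the existence of *one* smooth embedding is known. They and Yudilevich [Y] express its failure to be a realization by integrals of the Jacobiator. Yudilevich also characterizes the flat version by a radial Maurer–Cartan equation.

Kupriyanov and Szabo [KS] use the formal local series (1) to build gauge theories. They state that the corresponding global objects "are not presently understood", and leave a covariant formulation to future work.

### 1.3 Results

Let $\pi:T^*M\to M$ be the projection, $\lambda=p_i\,dx^i$, and $E=p_i\,\partial/\partial p_i$. A **profile** is a germ along the zero section of a smooth map $v:T^*M\to TM$ that covers the identity and satisfies
$$\langle p,v(p)\rangle=0 .$$
This identity forces $v(0)=0$ and makes the linear term skew. So the fibrewise Taylor expansion is $v\sim\Theta^\sharp+v_2+v_3+\cdots$ for a unique bivector Θ.

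Fix any linear connection ∇ on M. Let hor denote horizontal lift to $T^*M$, and put $Z_v=E+\operatorname{hor}(v)$.

**Theorem 1 (classification).**

(a) For each profile v there is a unique germ of a closed 2-form $\Omega_v$ on $T^*M$ that pulls back to zero on the zero section and satisfies
$$\iota_{Z_v}\Omega_v=\lambda.$$
The triple $\mathcal S_v=(T^*M,\Omega_v,\pi)$ is an embedding of the linear part Θ of v.

(b) Every embedding is isomorphic to $\mathcal S_v$ for exactly one profile v, by exactly one isomorphism.

(c) $\mathcal S_v$ is a realization if and only if $v=\Theta^\sharp$ and Π = 0.

Thus the isomorphism classes of embeddings of Θ are parametrized by the affine space of profiles with linear part $\Theta^\sharp$. Part (c) recovers the classical existence and uniqueness theorems for Poisson manifolds.

Now let M be open in ℝᵈ. Put $V_p^i(x)=\Theta^{ij}(x)p_j$. Let $\gamma(t)$ solve $\dot\gamma=V_p(\gamma)$ with $\gamma(0)=x$, and set
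$$Y(x,p)=\int_0^1\gamma(t)\,dt.$$
Near p = 0, let $X(\cdot,p)$ be the inverse of $Y(\cdot,p)$. For Poisson Θ this is Karasev's map [Ka]. Define the matrices
$$J_t=\frac{\partial\gamma(t)}{\partial x},\qquad A=\int_0^1J_t\,dt,\qquad K_t=A^{-1}\Big(\int_t^1J_\tau\, d\tau\Big)J_t^{-1}.$$

**Theorem 2 (summation).** For the flat connection, $\Omega_{\Theta^\sharp}=dp_i\wedge dY^i$. For every smooth Θ, the series (1) are the Taylor series at p = 0 of $X(y,p)$ and of
$$\omega^{ij}(x,p)=\Theta^{ij}(x)-3\int_0^1 (K_t)^i_a(K_t)^j_b\,\Pi^{abk}(\gamma(t))\,p_k\,dt. \tag{3}$$

We call this embedding the **Kupriyanov embedding** of the given coordinate system.

Let $\kappa=3.416\ldots$ be the least positive root of
$$\kappa\int_0^1e^{-\kappa t(1-t)}dt=2.$$

**Theorem 3 (optimal domains).**

(a) Fix y, p and any norm on ℂᵈ. Suppose that the germ of $V_p$ at y extends holomorphically to the open ball of radius R about y, with $|V_p|\le C$ there. Then
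$$|u_n(y,p)|\le R\Big(\frac{C}{2R}\Big)^n .$$
Hence the Bopp shift $y+\sum\alpha^nu_n$ converges for $|\alpha|<2R/C$. For every d ≥ 3 there is a Poisson example whose radius of convergence is exactly $2R/C$.

(b) Let Θ be smooth and globally Lipschitz on ℝᵈ. Let L(p) be the Lipschitz constant of $V_p$ in any fixed norm. Then $(x,p)\mapsto(Y(x,p),p)$ is a diffeomorphism of $\mathbb R^d\times\{p: L(p)<\kappa\}$ onto itself. In particular, $dp_i\wedge dY^i$ is symplectic on this whole set. Neither assertion holds for all dimensions and norms with a constant larger than κ, even for Poisson structures.

A **lift** of a local diffeomorphism φ of M to an embedding is a germ Φ of a symplectomorphism of S with $s\Phi=\phi s$ and $\Phi|_M=\phi$.

**Theorem 4 (no covariant construction).**

(a) The isomorphism class of the Kupriyanov embedding is independent of the choice of local coordinates if and only if Θ is Poisson.

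(b) Consider the constant R-flux (or monopole) bracket on ℝ⁶,
$$\{q_i,q_j\}=0,\qquad \{q_i,k_j\}=\delta_{ij},\qquad \{k_i,k_j\}=\varepsilon_{ijl}\,q_l .$$
It has no embedding to which all its polynomial automorphisms lift.

(c) Consider rules that assign to each bivector field on each d-manifold an isomorphism class of embeddings, compatibly with diffeomorphisms and with restriction to open sets. Such a rule exists if and only if d ≤ 2.

In (c), no continuity or finite-order dependence on Θ is assumed.

**What is new.** To my knowledge Theorems 1(a,b), 3 and 4 are new, apart from the existence of $\mathcal S_{\Theta^\sharp}$ and the uniqueness of Poisson realizations. Theorem 3 is new even for Poisson structures. The formulas in Theorem 2 are versions of those in [Ka, CM, Y]. Its new content is that they sum Kupriyanov's recursion when Π ≠ 0.

The proofs borrow the following ideas.

- The field $Z_v$ is Euler-like in the sense of [BLM].
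- The chart in §2.2 adapts the exponential maps of [Ka, CMS] to a setting with no Lie algebroid.
- The integral kernel in §4 underlies the tree coefficients of [CD]. That kernel and the number κ also occur in Samoilenko's method for boundary value problems [T, Kw].

## 2. Proof of Theorem 1(a,b)

### 2.1 The models

The map $v^{(t)}(p)=v(tp)/t$ extends smoothly to t = 0 and vanishes at p = 0. Let $F_t(p)=a(t)$ solve
$$\dot a=\operatorname{hor}_a\big(v^{(t)}(a)\big),\qquad a(1)=p.$$
Points of the zero section are stationary solutions. Hence $F_t$ is defined for all $t\in[0,1]$ on a neighbourhood of the zero section.

Put $\psi_t=tF_t$, using fibrewise multiplication, and write $Z=Z_v$. Fibrewise multiplication preserves horizontal lifts, so
$$t\,\partial_t\psi_t=Z\circ\psi_t,\qquad \psi_1=\mathrm{id}.$$
Thus for t > 0 the map $\psi_t$ is the flow of Z for time log t. The map $\psi_0$ takes values in the zero section. Define
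$$\sigma=\int_0^1F_t^*\lambda\,dt=\int_0^1\psi_t^*\lambda\,\frac{dt}{t},\qquad \Omega_v=d\sigma. \tag{4}$$

Since $\lambda(Z)=\langle p,v(p)\rangle=0$, we have $\iota_Z\sigma=0$. Therefore
$$\iota_Z\Omega_v=\mathcal L_Z\sigma=\int_0^1\partial_t(\psi_t^*\lambda)\,dt=\lambda-\psi_0^*\lambda=\lambda .$$
The form σ vanishes along the zero section, so the zero section is isotropic.

For uniqueness, let δ be the difference of two solutions. It is closed and $\iota_Z\delta=0$, so $\delta=\psi_t^*\delta$ for t > 0. Letting t → 0 gives $\delta=\psi_0^*\delta=0$.

At a point m of the zero section, write $T(T^*M)=T_mM\oplus T_m^*M$. For $c\in T_m^*M$, evaluate $\iota_Z\Omega_v=\lambda$ at the point τc, divide by τ, and let τ → 0. This gives
$$\iota_{c+\Theta^\sharp c}\,\Omega_v=\pi^*c. \tag{5}$$
So $\Omega_v$ pairs the isotropic space $T_mM$ perfectly with its complement $\{c+\Theta^\sharp c\}$. Hence it is nondegenerate near the zero section. Equation (5) also says that, on M,
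$$\{x^i,x^j\}=\Theta^{ij},\qquad \{x^i,p_j\}=\delta^i_j. \tag{6}$$
This proves (a).

### 2.2 Normal charts

Let $\mathcal S=(S,\Omega,s)$ be an embedding. Consider germs of diffeomorphisms $\xi:S\to T^*M$ with $\pi\xi=s$ and $\xi|_M=0$. Call ξ a **normal chart** if the vector field $Z=(\xi^*\lambda)^\sharp$ satisfies
$$\nabla_Z\xi=\xi. \tag{7}$$
Here ξ is viewed as a section of $s^*T^*M$.

Equation (7) says that the vertical part of $\xi_*Z$ is E. So $\xi_*Z=Z_v$, where
$$v(\xi(z))=ds(Z(z)),\qquad\text{that is,}\qquad v^j(\xi)=\xi_i\{x^i,x^j\}. \tag{8}$$
This v is a profile because the bracket is skew. By uniqueness in (a), $\xi_*\Omega=\Omega_v$. Conversely, any isomorphism $\mathcal S\to\mathcal S_v$ is a normal chart. So (b) amounts to the existence and uniqueness of a normal chart.

**Existence.** For small $c\in T_m^*M$, let $z_c(t)\in S$ and $\eta_c(t)\in T^*_{s(z_c(t))}M$ solve
$$\dot z=(s^*\eta)^\sharp,\qquad \nabla_t\eta=0,\qquad z(0)=m,\quad \eta(0)=c. \tag{9}$$
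Put $e(c)=z_c(1)$ and $\tilde e(c)=\eta_c(1)$. If $(z(\tau),\eta(\tau))$ solves the differential equations, then so does $(z(t\tau),t\eta(t\tau))$. Hence
$$e(tc)=z_c(t),\qquad \tilde e(tc)=t\,\eta_c(t).$$

Both maps are the identity on M. Along M, their differentials send a vertical vector c to $(s^*c)^\sharp$ and to $c+\Theta^\sharp c$, respectively. For $w\in T_mM$ we have $\Omega((s^*c)^\sharp,w)=c(w)$. Since M is Lagrangian, $(s^*c)^\sharp\notin T_mM$ when c ≠ 0. So both differentials are invertible, and e and $\tilde e$ are germs of diffeomorphisms along M.

Set $\xi=\tilde e\circ e^{-1}$. Then $\pi\xi=s$ and $\xi(z_c(t))=t\,\eta_c(t)$. At t = 1 this gives $\dot z_c=Z$ and $\nabla_Z\xi=\eta_c=\xi$. So ξ is a normal chart. Note for later use that *its differential along M does not depend on ∇*.

**Uniqueness.** Use any normal chart to identify $\mathcal S$ with some $\mathcal S_v$. We must show that the chart ξ just constructed is then the identity.

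Put $z(t)=\psi_t(p)$ and $\eta(t)=F_t(p)$. The curve η is horizontal, so $\nabla_t\eta=0$. Since $z=t\eta$, for t > 0 we have
$$\dot z=t^{-1}Z_v(z)=(\pi^*\eta)^\sharp .$$
By continuity, (z,η) solves (9) with $c=F_0(p)$. Hence $e(c)=p=\tilde e(c)$, and $\xi(p)=p$. ∎

We call v the **∇-profile** of $\mathcal S$. By uniqueness, it is compatible with restriction to open sets, and with transporting $\mathcal S$ and ∇ together by a diffeomorphism.

## 3. Proofs of Theorem 2 and Theorem 1(c)

**The form.** Take the flat connection and $v(p)=\Theta^\sharp p=-V_p$. Then $F_t(x,p)=(\gamma(1-t),p)$. So (4) gives $\Omega_{\Theta^\sharp}=dp_i\wedge dY^i$, and $(Y,p)$ are Darboux coordinates.

This embedding satisfies (2). The first identity holds because $p_i\dot\gamma^i=0$. The second is (8).

**Identification with (1).** It suffices to show that (2) has at most one formal solution. Put $u=x-y$. Bracket $x^i$ with $p_j(x^j-y^j)=0$ and use the second identity in (2). Since $\{x^i,p_j\}=\partial x^i/\partial y^j$ and $\{x^i,y^j\}=-\partial x^i/\partial p_j$, we obtain
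$$p_j\frac{\partial u}{\partial p_j}+u+u^j\frac{\partial u}{\partial y^j}=-V_p(y+u).$$
In degree n, this expresses $(n+1)u_n$ in terms of $u_1,\dots,u_{n-1}$. So it determines x, and hence ω.

**Formula (3).** Write $\Theta_t=\Theta(\gamma(t))$ and $B_t=DV_p(\gamma(t))$. Then $\dot J=BJ$, and variation of constants gives
$$\frac{\partial\gamma(t)}{\partial p}=J_t\int_0^tJ_\tau^{-1}\Theta_\tau\, d\tau.$$
Integrating over t gives $\partial_pY=A\int_0^1K_t\Theta_t\,dt$. Also $\partial_xY=A$. Hence
$$\partial_yX=A^{-1},\qquad \partial_pX=-\int_0^1K_t\Theta_t\,dt,$$
and
$$\omega=\partial_yX\,(\partial_pX)^T-\partial_pX\,(\partial_yX)^T=\int_0^1\big(A^{-1}\Theta_tK_t^T+K_t\Theta_tA^{-T}\big)dt.$$

We have $K_0=I$, $K_1=0$ and $\dot K=-A^{-1}-KB$. Integrating the derivative of $K_t\Theta_tK_t^T$ therefore gives
$$-\Theta(x)=-\omega+\int_0^1K_t\big(\dot\Theta_t-B_t\Theta_t-\Theta_tB_t^T\big)K_t^T\,dt .$$
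The (a,b) entry of the middle factor is
$$p_k\big(\Theta^{lk}\partial_l\Theta^{ab}-\Theta^{lb}\partial_l\Theta^{ak}-\Theta^{al}\partial_l\Theta^{bk}\big)=-3\Pi^{abk}p_k .$$
This proves (3) and Theorem 2. ∎

**Proof of Theorem 1(c).** For a realization, (8) gives $v=\Theta^\sharp$, and the Jacobi identity on S gives Π = 0.

Conversely, suppose that Π = 0. By (3), the Kupriyanov embedding over any coordinate chart is a realization. By what we have just shown, its ∇-profile is $\Theta^\sharp$ for every ∇. So it is isomorphic to $\mathcal S_{\Theta^\sharp}$ over that chart. Hence $\mathcal S_{\Theta^\sharp}$ is a realization. ∎

## 4. Proof of Theorem 3

Let $G(t,\tau)=\tau$ for $\tau<t$, and $G(t,\tau)=\tau-1$ for $\tau\ge t$. Integration by parts gives, for every C¹ curve γ,
$$\gamma(t)=\int_0^1\gamma(\tau)\,d\tau+\int_0^1G(t,\tau)\dot\gamma(\tau)\,d\tau. \tag{10}$$
Conversely, for continuous g, the function $t\mapsto\int_0^1G(t,\tau)g(\tau)\,d\tau$ has derivative g and mean zero.

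So the trajectories of $\alpha V_p$ on [0,1] with mean y are exactly the continuous fixed points of
$$(\mathcal P_\alpha\gamma)(t)=y+\alpha\int_0^1G(t,\tau)\,V_p(\gamma(\tau))\,d\tau. \tag{11}$$

### 4.1 The radius of convergence

We use the Earle–Hamilton theorem [EH]. It applies to a holomorphic self-map of a bounded domain in a complex Banach space whose image is at positive distance from the complement of the domain. Such a map has a unique fixed point, and all its orbits converge to that point.

Let $\mathcal B$ be the open ball of radius R about the constant curve y in the space of continuous curves $[0,1]\to\mathbb C^d$, with the supremum norm. The map $(\alpha,\gamma)\mapsto\mathcal P_\alpha\gamma$ is holomorphic on $\mathbb C\times\mathcal B$. Since
$$\int_0^1|G(t,\tau)|\,d\tau=\frac{t^2+(1-t)^2}{2}\le\frac12,$$
we have $\|\mathcal P_\alpha\gamma-y\|\le|\alpha|C/2$.

For $|\alpha|<2R/C$, the iterates $\mathcal P_\alpha^n y$ therefore converge to a fixed point $\gamma_\alpha$. The functions $\alpha\mapsto(\mathcal P^n_\alpha y)(0)-y$ are holomorphic and bounded by R. By Vitali's theorem, so is their limit $\gamma_\alpha(0)-y$.

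For small real α, the curve $\gamma_\alpha$ is real and close to y, so $\gamma_\alpha(0)=X(y,\alpha p)$. By Theorem 2, the Taylor coefficients of this function are the $u_n(y,p)$. Cauchy's estimate on the disc $|\alpha|<2R/C$ gives the stated bound.

**Sharpness.** Use the maximum norm. On $(-1,1)^d$ take
$$\Theta=\big(\partial_1+g(x^1)\partial_2\big)\wedge\partial_3,\qquad g(z)=1-\sqrt{1-z^2},$$
with y = 0 and $p=dx^3$. This Θ is Poisson, being a wedge of commuting vector fields.

We have $V_p=(1,g(x^1),0,\dots,0)$. The Taylor coefficients of g are nonnegative and sum to 1, so the hypothesis holds with R = C = 1. From (11), $\gamma_\alpha^1(t)=\alpha(t-\frac12)$. Since g is even, the second component of X is
$$X^2(0,\alpha p)=-\alpha\int_0^1(1-\tau)\,g\big(\alpha(\tau-\tfrac12)\big)\,d\tau=-\int_0^{\alpha/2}g(z)\,dz .$$
Its radius of convergence is exactly 2. This proves (a).

### 4.2 Global invertibility

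Put $f(t)=e^{-\kappa t(1-t)}$. Then
$$\kappa\int_0^1|G(t,\tau)|f(\tau)\,d\tau=f(t). \tag{12}$$
Indeed, both sides have derivative $\kappa(2t-1)f(t)$. At t = 0 the left side is $\frac\kappa2\int_0^1f=1$, by the symmetry $f(t)=f(1-t)$ and the definition of κ.

Since $V_p$ is Lipschitz, its flow is complete, and Y is smooth on all of ℝ²ᵈ. Suppose $L(p)<\kappa$. Give the continuous curves in ℝᵈ the norm $\|\gamma\|_f=\sup_t|\gamma(t)|/f(t)$. By (12), $\mathcal P_1$ is a contraction with constant $L(p)/\kappa$. So each y is the mean of exactly one trajectory, and $Y(\cdot,p)$ is bijective.

Suppose $Aw_0=0$. Then $w(t)=J_tw_0$ has mean zero and satisfies $|\dot w|\le L(p)|w|$. By (10) and (12), $\|w\|_f\le (L(p)/\kappa)\|w\|_f$, so $w_0=0$. Thus $A=\partial_xY$ is invertible. This proves the positive assertions of (b).

### 4.3 Optimality of κ

Fix $\kappa'>\kappa$. We construct a Poisson structure and a point (x,p) with $L(p)\le\kappa'$ at which A is singular. All spaces carry the ℓ¹ norm.

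Choose a smooth partition of unity $\chi_1,\dots,\chi_n$ on [0,1], with each $\chi_i$ supported in an interval $I_i$ of length at most δ. Define $w:[0,1]\to\mathbb R^n$ by
$$w_i(t)=\kappa\int_0^1G(t,\tau)f(\tau)\chi_i(\tau)\,d\tau .$$
Then w has mean zero and $\dot w_i=\kappa f\chi_i$. So w is smooth and $|\dot w|=\kappa f$.

If $t\notin I_i$, the integrand defining $w_i(t)$ has constant sign. Summing over these i and using (12) gives
$$|w(t)|\ge\kappa\int_{|\tau-t|>\delta}|G(t,\tau)|f(\tau)\,d\tau\ge f(t)-2\kappa\delta .$$
For small δ we therefore have $|\dot w|<\kappa'|w|$ on [0,1]. Extend w smoothly a little beyond this interval.

There is a smooth, compactly supported matrix function B on ℝ with $\|B\|\le\kappa'$ and $\dot w=Bw$ on [0,1]. To construct it near $t_0$, take a functional ℓ of norm one with $\ell(w(t_0))=|w(t_0)|$, and use $\dot w(t)\otimes\ell/\ell(w(t))$. Then patch these local choices with a partition of unity.

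On $\mathbb R\times\mathbb R^n\times\mathbb R$, with coordinates $(r,\zeta,z)$, put
$$V=\big(N,\ B(r/N)\sin\zeta,\ 0\big),\qquad \Theta=V\wedge\partial_z,\qquad p=dz,$$
where the sine is taken componentwise. Then Θ is Poisson and globally Lipschitz, and $V_p=V$.

The ζ-columns of DV have norm at most κ′, and the r-column is uniformly O(1/N). So $L(p)\le\kappa'$ for large N.

Along the trajectory $(Nt,0,0)$, the curve $(0,w(t),0)$ solves the variational equation. It is nonzero and has mean zero. So A is singular at x = 0, and $dp_i\wedge dY^i$ is degenerate at (0,p). ∎

## 5. Proof of Theorem 4

### 5.1 An invariant tensor

Given an embedding and $f,g\in C^\infty(M)$, put
$$D(f,g)=\{f,g\}-s^*\big(\Theta(df,dg)\big).$$
This function on S vanishes on M and is a derivation in f and in g. Hence
$$T(df,dg,dh)=\{h,D(f,g)\}\big|_M$$
defines a smooth tensor on M, skew in its first two arguments. It is preserved by every local diffeomorphism that lifts.

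The Jacobi identity on S, restricted to M, gives
$$T^{ijk}+T^{jki}+T^{kij}=-3\Pi^{ijk}. \tag{13}$$
In any normal chart, (6) gives $D^{ij}=T^{ijk}p_k+O(|p|^2)$. So by (8), for every connection,
$$v_2(p)=T(p,\cdot,p). \tag{14}$$

The cubic term of the profile does depend on the connection.

**Lemma 5.** In a coordinate chart, let v be the profile of an embedding for the flat connection. Let v′ be its profile for a connection with Christoffel symbols $\Gamma^k_{lj}$. Then
$$v_3'(p)-v_3(p)=-T(p,\cdot,Q),\qquad Q_j=\tfrac12\,p_k\,\Gamma^k_{lj}\,(\Theta^\sharp p)^l .$$

*Proof.* Let p and ξ be the two normal charts. Their differentials agree along M, by §2.2. So $\xi=p+Q+O(|p|^3)$ for some Q quadratic in p. Put
$$Z=p_i\{x^i,\cdot\}=E+v^l\partial_l,\qquad Z'=\xi_i\{x^i,\cdot\}=Z+(\xi_i-p_i)\{x^i,\cdot\}.$$
We have $Z\xi_j=p_j+2Q_j+O(|p|^3)$. Together with (6), this gives
$$Z'\xi_j=p_j+3Q_j+O(|p|^3),\qquad Z'x^l=(\Theta^\sharp p)^l+O(|p|^2).$$
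Equation (7) for ξ reads $Z'\xi_j-\Gamma^k_{lj}(Z'x^l)\xi_k=\xi_j$. Its quadratic part is the stated formula for Q.

Next, by (8),
$$v'(\xi)-\Theta^\sharp\xi=\xi_iD^{ij}\partial_j=v_2(p)+v_3(p)+T(Q,\cdot,p)+O(|p|^4).$$
By (14), the left side also equals
$$v_2(p)+T(Q,\cdot,p)+T(p,\cdot,Q)+v'_3(p)+O(|p|^4).$$
Comparing the two expressions proves the lemma. ∎

**Lemma 6.** Suppose that a local diffeomorphism φ lifts to an embedding, with $\phi(m)=m$ and $d\phi_m=I$. Then for every $p\in T_m^*M$,
$$T_m\big(p,\cdot,Q_\phi(p)\big)=0,\qquad\text{where}\quad Q_\phi(p)_j=p_k\,\partial_l\partial_j\phi^k(m)\,(\Theta^\sharp p)^l .$$

*Proof.* Let ∇ be the flat connection of a chart, and let v be the ∇-profile. Because φ lifts, the $\phi^*\nabla$-profile of the same embedding is $\phi^*v$. This agrees with v on the fibre $T^*_mM$. The Christoffel symbols of $\phi^*\nabla$ at m are $\partial_l\partial_j\phi^k(m)$. Now apply Lemma 5. ∎

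### 5.2 Proof of (a)

If Θ is Poisson, every Kupriyanov embedding is a realization. Any two are then isomorphic over their common domain, by Theorem 1(b,c).

Suppose instead that $\Pi_m\ne0$. Then $\Theta_m\neq0$ as well. Take the Kupriyanov embedding in coordinates x centred at m. It has $v_2=v_3=0$. By (14), T is totally skew, so $T=-\Pi$ by (13).

Choose $p\in T_m^*M$ with $\Theta^\sharp p\ne0$ and $\iota_p\Pi\ne0$. This excludes only two proper subspaces. Then choose:

- a covector Q with $\Pi(p,\cdot,Q)\ne0$;
- a symmetric bilinear form β with $\beta(\Theta^\sharp p,\cdot)=2Q$;
- a vector w with $p(w)=1$.

The flat connection of the coordinates $x'=x+\frac12\beta(x,x)\,w$ has $\Gamma^k_{lj}(m)=w^k\beta_{lj}$. By Lemma 5, the profile of our embedding for this connection satisfies
$$v_3'(p)=\Pi(p,\cdot,Q)\ne0.$$
The Kupriyanov embedding of the coordinates x′ has a linear profile for the same connection. By Theorem 1(b), the two embeddings are not isomorphic. ∎

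### 5.3 Proof of (b)

Consider the following polynomial diffeomorphisms, in which unlisted coordinates are fixed:
$$\phi_l:\quad k_l\mapsto k_l+\tfrac12q_l^2\qquad(l=1,2,3),$$
$$\phi:\quad q_1\mapsto q_1+\tfrac12q_2^2,\qquad k_2\mapsto k_2-q_2k_1,\qquad k_3\mapsto k_3+\tfrac16q_2^3 .$$
They preserve the bracket. The only checks that are not immediate are
$$\{q_1+\tfrac12q_2^2,\ k_2-q_2k_1\}=q_2-q_2=0,$$
$$\{k_2-q_2k_1,\ k_3+\tfrac16q_2^3\}=q_1+q_2^2-\tfrac12q_2^2=q_1+\tfrac12q_2^2 .$$
Cyclic permutation of the indices in φ gives two more automorphisms. All six fix the origin and have differential I there. Suppose that they all lift to some embedding.

At the origin, write $p=\sum_i(\mu_i\,dq_i+\nu_i\,dk_i)$. The $q_i$-component of $\Theta^\sharp p$ is $-\nu_i$. Hence $Q_{\phi_l}(p)=-\nu_l^2\,dq_l$. By Lemma 6, $T_0(p,\cdot,dq_l)=0$ whenever $\nu_l\ne0$, and so for all p.

Similarly, $Q_\phi(p)\equiv\nu_2^2\,dk_1$ modulo $dq_2$. So $T_0(\cdot,\cdot,dk_1)=0$. The cyclic permutations of φ give the same conclusion for $dk_2$ and $dk_3$.

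Thus $T_0=0$. This contradicts (13), because $\Pi(dk_1,dk_2,dk_3)=-1$. ∎

### 5.4 Proof of (c)

For d ≤ 2 every bivector field is Poisson. Its unique realization gives the required rule.

Let d ≥ 3 and suppose that a rule exists. Every local diffeomorphism preserving a bivector then lifts to the embedding assigned to that bivector. Apply this on ℝᵈ to
$$\Theta=\partial_1\wedge\big(\partial_2+\tfrac12x_1^2\,\partial_3\big).$$
We show that the tensor T of the assigned embedding cannot be continuous at the origin.

Fix ε > 0 and let $m=(\varepsilon,0,\dots,0)$. Near m, replace $x_1,x_2,x_3$ by the coordinates
$$a=-\frac{x_2}{2}-\frac{x_3}{x_1^2},\qquad b=x_1-\varepsilon,\qquad c=\frac{x_3}{x_1}-\frac{x_1x_2}{2}.$$
They vanish at m, and
$$x_1=b+\varepsilon,\qquad x_2=-a-\frac{c}{b+\varepsilon}. \tag{15}$$
We have $\partial_2+\frac12x_1^2\partial_3=-\partial_a$, and $\partial_1\equiv\partial_b+a\partial_c$ modulo $\partial_a$. So $\Theta=\partial_a\wedge(\partial_b+a\partial_c)$. Its brackets are
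$$\{a,b\}=1,\qquad \{a,c\}=a,\qquad \{b,c\}=0,$$
and therefore $3\Pi(da,db,dc)=1$.

These brackets are preserved by the following three maps, which fix all other coordinates:
$$\phi_1=\big(a+\tfrac12b^2,\ b,\ c+\tfrac16b^3\big),\qquad \phi_2=\big(a,\ b+\tfrac12a^2,\ c+\tfrac13a^3\big),\qquad \phi_3=(-a,-b,c).$$

At m we have $\Theta^\sharp p=p_a\partial_b-p_b\partial_a$. So $Q_{\phi_1}(p)=p_a^2\,db$ and $Q_{\phi_2}(p)=-p_b^2\,da$. Lemma 6 gives
$$T_m(\cdot,\cdot,da)=T_m(\cdot,\cdot,db)=0 .$$
Equation (13) then gives $T_m(da,db,dc)=-1$. Invariance under $\phi_3$ gives $T_m(db,dc,dc)=0$.

By (15), at m we have $dx_1=db$ and $dx_2=-da-\varepsilon^{-1}dc$. Hence
$$T_m(dx_1,dx_2,dx_2)=\varepsilon^{-1}T_m(db,da,dc)+\varepsilon^{-2}T_m(db,dc,dc)=\frac1\varepsilon .$$
This is unbounded as ε → 0, whereas T is smooth on ℝᵈ. So no rule exists. ∎

Theorem 1 shows that a connection suffices to single out an embedding of any bivector field, namely $\mathcal S_{\Theta^\sharp}$. Theorem 4 shows that in dimension three or more, some auxiliary choice is unavoidable in any local construction.
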